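\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}

\title{Berry--Esseen bounds for discrete-time occupancy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

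\begin{abstract}
We prove a Berry--Esseen theorem for occupancy processes, the Markov chains on $\{0,1\}^n$ whose coordinates are updated independently given the current state. The Kolmogorov distance from a count of occupied nodes to the normal law is at most a constant divided by the standard deviation of the count. The constant involves only the number of steps and operator norms of the first and second differences of the update rule. This order is optimal, and the theorem covers local, sparse and mean-field interactions alike. For the autoregressive approximation of Hodgkinson, McVinish and Pollett, with a corrected innovation variance, we obtain the rate $n^{-1/2}$ in place of $(\log n/n)^{1/2}$, without third derivatives or lower bounds on the one-step variances. We also determine how sparse the interactions may be. Under a contraction condition, the rate $n^{-1/2}$ holds uniformly in time.
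\end{abstract}

\section{Introduction}

Many models of large systems assign a binary variable to each unit and update all of these variables at once. A habitat patch is occupied or empty, an individual is infected or healthy, an edge of a network is present or absent. Exact calculation is rarely possible, so one usually studies a deterministic recursion and treats the fluctuations as Gaussian. This paper determines the accuracy of that approximation.

We work in the framework of Hodgkinson, McVinish and Pollett~\cite{HMP}. An \emph{occupancy process} is a Markov chain $X_t=(X_{1,t},\dots,X_{n,t})$ on $\{0,1\}^n$ for which, given $X_t=x$, the coordinates of $X_{t+1}$ are independent with means $P_{i,t}(x)$. The initial state $X_0$ is deterministic; independent random initial states are obtained by making the first rule constant. We suppose that each \emph{global rule} $P_t=(P_{i,t})_{i=1}^n$ has been extended to a $\mathcal C^2$ map of $[0,1]^n$ into itself, of the form
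\[
P_{i,t}(x)=x_iS_{i,t}(x)+(1-x_i)C_{i,t}(x),
\]
where the \emph{survival} and \emph{colonisation} functions $S_{i,t}$ and $C_{i,t}$ do not depend on $x_i$. This places no restriction on the process, because the multilinear extension always qualifies.

The deterministic approximation is $p_0=X_0$, $p_{t+1}=P_t(p_t)$. The conditional variance of $X_{i,t+1}$ is $\omega_{i,t}(X_t)$, where
\[
\omega_{i,t}(x)=x_iS_{i,t}(x)[1-S_{i,t}(x)]+(1-x_i)C_{i,t}(x)[1-C_{i,t}(x)].
\]
The Gaussian approximation is the autoregressive process with $Z_0=p_0$ and
\begin{equation}\label{eq:AR}
Z_{i,t+1}=p_{i,t+1}+\sum_{j=1}^n\partial_jP_{i,t}(p_t)(Z_{j,t}-p_{j,t})+z_{i,t+1}\sqrt{\omega_{i,t}(p_t)},
\end{equation}
driven by independent standard normal variables $z_{i,t}$. Its innovation variance differs from the one in~\cite{HMP}, for the reason given in Remark~\ref{rem:innov}. Put $\zeta_t=n^{-1/2}(X_t-p_t)$ and $\xi_t=n^{-1/2}(Z_t-p_t)$.

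We write $\law(F)$ for the distribution function of a random variable $F$, and compare distribution functions in $L^q(\R)$. The cases $q=1$ and $q=\infty$ are the Wasserstein and Kolmogorov metrics. For a vector, $|\cdot|$ is the Euclidean norm. For a matrix, $\|\cdot\|_1$ is the largest absolute column sum, $\|\cdot\|_2$ is the spectral norm and $\|\cdot\|_F$ is the Frobenius norm. The interactions are measured by two $n\times n$ matrices,
\[
(A_t)_{ij}=\|\partial_jP_{i,t}\|_\infty,\qquad (G_t)_{jk}=\sum_{i=1}^n\|\partial_j\partial_kP_{i,t}\|_\infty .
\]
Let $A_t^\circ$ be $A_t$ with its diagonal set to zero.

The main theorem of~\cite{HMP} gives a bound for $\|\law\langle\zeta_t,h\rangle-\law\langle\xi_t,h\rangle\|_q$. For fixed $t$ and bounded $\|h\|_\infty$, that bound has order $\sqrt{(1+\log n)/n}$ under three conditions. First, the quantities
\begin{equation}\label{eq:old}
\alpha_s=\|A_s^\circ\|_1,\qquad \sqrt n\,\beta_s=\|A_s^\circ\|_F,\qquad n\Gamma_s=n\max_{j,k}(G_s)_{jk}
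\end{equation}
are bounded, which is a mean-field condition. Second, certain sums of third derivatives are $O(n^{-1/2})$. Third, each of the $t$ steps contributes a variance bounded away from zero. In~\cite[\S3]{HMP} the logarithm is removed for rules that depend on the state through weighted averages, and the Wasserstein rate $n^{-1/6}\sqrt{1+\log n}$ is obtained without the third condition. We know of no later improvement of these rates.

For $f\in\mathcal C^2([0,1]^n)$ define a vector $c(f)$, a matrix $H(f)$ and a seminorm by
\[
c_j(f)=\|\partial_jf\|_\infty,\qquad H_{jk}(f)=\|\partial_j\partial_kf\|_\infty,\qquad \|f\|_*=\|c(f)\|_\infty+\|H(f)\|_2 .
\]
A function given only on $\{0,1\}^n$ is identified with its multilinear extension. For $f=\langle\cdot,h\rangle$ we have $\|f\|_*=\|h\|_\infty$. Finally, with empty products equal to one, let
\[
\vartheta_s=\max\{\|A_s\|_1+\|G_s\|_2,\ \|A_s\|_2^2\},\qquad
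\Lambda_s=\max\{\vartheta_s,2\sqrt{\vartheta_s}\},\qquad
L_t=\sum_{s=1}^t\Lambda_s\cdots\Lambda_{t-1}.
\]
Our first result has the form of the classical Berry--Esseen inequality for bounded independent summands.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $t\ge1$ and $f:\{0,1\}^n\to\R$, and let $\mu$ and $\sigma^2$ be the mean and variance of $f(X_t)$. Then, for $1\le q\le\infty$,
\[
\|\law(f(X_t))-\Nor(\mu,\sigma^2)\|_q\le \frac{C\,L_t\,\|f\|_*}{\sigma^{1-1/q}} .
\]
\end{theorem}

The number of nodes does not appear, and for $q=1$ neither does the variance. Transition probabilities may equal $0$ or $1$, whole steps may be deterministic, and $\sigma^2$ may be much smaller than $n$. For fixed $t$, the factor $L_t$ stays bounded whenever the quantities~\eqref{eq:old} do. It is also bounded for sparse networks and for probabilistic cellular automata, where they do not (see \S\ref{sec:examples}). For counts, the order in $\sigma$ is exact.

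\begin{corollary}\label{cor:sharp}
There are universal constants $c,C>0$ such that, if $h\in\{-1,0,1\}^n$ and $\langle X_t,h\rangle$ has mean $\mu$ and variance $\sigma^2\ge1$, then
\[
c\,\sigma^{1/q-1}\le\|\law\langle X_t,h\rangle-\Nor(\mu,\sigma^2)\|_q\le CL_t\,\sigma^{1/q-1},\qquad 1\le q\le\infty .
\]
Along any sequence of processes with $L_t$ bounded, such a count, once standardised, converges in law to $\Nor(0,1)$ if and only if its variance tends to infinity.
\end{corollary}

The density of the interactions matters only when the true mean and variance are replaced by those of~\eqref{eq:AR}. It is measured by
\[
\eta_s=\|A_s^\circ\|_F^2+\|G_s\|_F^2+\tr G_s ,
\]
which is typically of order $n/d$ when each node responds to an average of $d$ others.

\begin{theorem}\label{thm:AR}
Suppose that
\begin{equation}\label{eq:hyp}
\|A_s\|_1\le\rho,\qquad\|A_s\|_2\le\rho,\qquad\|G_s\|_2\le\theta\qquad(0\le s<t),
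\end{equation}
and put $\eta=1+\max_{s<t}\eta_s$. There is a constant $K$, depending only on $\rho$, $\theta$ and $t$, such that for all $h\in\R^n$ and $1\le q\le\infty$,
\[
\|\law\langle\zeta_t,h\rangle-\law\langle\xi_t,h\rangle\|_q\le\frac{K\eta}{\sqrt n}\cdot\frac{\|h\|_\infty}{(\var\langle\xi_t,h\rangle)^{(1-1/q)/2}} .
\]
\end{theorem}

To compare this with~\cite{HMP}, note that $\|A_s\|_1\le1+\alpha_s$ and $\|A_s\|_2\le1+\sqrt n\beta_s$, and that $\|G_s\|_2$, $\|G_s\|_F$ and $\tr G_s$ are at most $n\Gamma_s$. So $K\eta$ is bounded under the first of the three conditions alone. The logarithm and the third derivatives are removed. The one-step variances are replaced by the total variance, and for $q=1$ no variance is needed. Example~\ref{ex:network} shows that the factor $\eta/\sqrt n$ cannot be improved.

\begin{remark}\label{rem:innov}
The arXiv version of~\cite{HMP} has $p_{i,t+1}(1-p_{i,t+1})$ in place of $\omega_{i,t}(p_t)$ in~\eqref{eq:AR}. The former exceeds the latter by $[S_{i,t}(p_t)-C_{i,t}(p_t)]^2p_{i,t}(1-p_{i,t})$, a variance which the linear term already carries. The correction is necessary. If $P_{i,0}=\frac12$ and $P_{i,1}(x)=x_i$, then $\langle\zeta_2,\ind\rangle$ converges to $\Nor(0,\frac14)$, whereas the uncorrected recursion gives variance $\frac12$. Our comparisons with~\cite{HMP} are understood with this correction.
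\end{remark}

As in~\cite{HMP}, the constants can grow exponentially in $t$, and we do not claim a better exponent. If $\sup_s\vartheta_s<\frac14$, then $L_t$ is bounded and Theorem~\ref{thm:main} is uniform in time. When the variance is of order $n$, a Dobrushin-type condition on the first derivatives is enough, and $\theta$ need not be small.

\begin{theorem}\label{thm:long}
Suppose that~\eqref{eq:hyp} holds with $\rho<1$. Let $\|h\|_\infty\le1$ and $\varepsilon>0$. There is a constant $K$, depending only on $\rho$, $\theta$ and $\varepsilon$, such that for $1\le q\le\infty$,
\begin{align*}
\|\law\langle\zeta_t,h\rangle-\Nor(\E\langle\zeta_t,h\rangle,\var\langle\zeta_t,h\rangle)\|_q&\le K/\sqrt n&&\text{if }\var\langle\zeta_t,h\rangle\ge\varepsilon,\\
\|\law\langle\zeta_t,h\rangle-\law\langle\xi_t,h\rangle\|_q&\le K\eta/\sqrt n&&\text{if }\var\langle\xi_t,h\rangle\ge\varepsilon.
\end{align*}
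\end{theorem}

Related results are known for other systems. For functions of independent variables, control of normality through the operator norm of a Hessian goes back to Chatterjee's second-order Poincar\'e inequality~\cite{Chatterjee}; see~\cite{ERTZ} for a discrete version. Garoni and Perez~\cite{GP} obtain the optimal Berry--Esseen rate for high-temperature Ising models. Bourguin and Spiliopoulos~\cite{BS} obtain the Wasserstein rate $n^{-1/2}$, uniformly in time, for smooth exchangeable diffusions with non-degenerate limiting variance. The threshold $d\gg\sqrt n$ for mean-field fluctuations appears for diffusions in~\cite{LS,SY} and for Ising models in~\cite{DM}.

The logarithm in~\cite{HMP} comes from linearising the conditional mean at each step. We instead keep the exact conditional mean and variance of $f(X_t)$, both of which are random, and compare with the linear process only at the end. That comparison is made in \S\ref{sec:det}. In \S\ref{sec:reg} we show that the conditional standard deviation has a one-sided Lipschitz property which the dynamics preserve. In \S\ref{sec:stein} we use this property in Stein's method, and prove Theorems~\ref{thm:main} and~\ref{thm:AR} and Corollary~\ref{cor:sharp}. Theorem~\ref{thm:long} is proved in \S\ref{sec:long}, and \S\ref{sec:examples} contains examples. Some elementary facts are collected in the appendix.

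\section{Accuracy of the deterministic approximation}\label{sec:det}

Inequalities between vectors or matrices are meant entrywise. All the norms we use are monotone on arrays with non-negative entries. For $g\in\mathcal C^2([0,1]^n)$, write $\Pi_sg=g\circ P_s$, and let $\M g$ be the multilinear function that agrees with $g$ on $\{0,1\}^n$. For $s\le u$, put
\[
\Pi_{s,u}=\Pi_s\cdots\Pi_{u-1},\qquad T_{s,u}=(\M\Pi_s)\cdots(\M\Pi_{u-1})\M .
\]
Thus $\Pi_{s,u}g(p_s)=g(p_u)$ and $T_{s,u}g(X_s)=\E[g(X_u)\mid X_s]$. The chain rule gives
\begin{equation}\label{eq:chain}
c(\Pi_sg)\le A_s^\top c(g),\qquad H(\Pi_sg)\le A_s^\top H(g)A_s+\|c(g)\|_\infty G_s .
\end{equation}
By~\eqref{eq:M}, the operator $\M$ increases neither $c$ nor $H$.

In the rest of this section we assume~\eqref{eq:hyp}. The constant $K$ and the sequence $\epsilon_m$ depend only on $\rho$, $\theta$ and $t$, and may change from line to line. \emph{When $\rho<1$, neither depends on $t$, and $\epsilon_m$ decays geometrically in $m$.} In both cases $\sum_{m\le t}\epsilon_m\le K$. Define
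\[
\|g\|_\eta=\max\bigl\{\|c(g)\|_\infty,\ \|H(g)\|_2,\ \eta^{-1/2}\|H(g)\|_F,\ \eta^{-1}\tr H(g)\bigr\}.
\]

\begin{lemma}\label{lem:flow}
For $g\in\mathcal C^2([0,1]^n)$ and $0\le s\le u\le t$,
\begin{align}
\|\Pi_{s,u}g\|_\eta+\|T_{s,u}g\|_\eta&\le\epsilon_{u-s}\|g\|_\eta,\label{eq:decay}\\
\|T_{s,u}g-\Pi_{s,u}g\|_\infty&\le K\eta\|g\|_\eta,\label{eq:bias}\\
\var g(X_u)&\le K|c(g)|^2.\label{eq:var}
\end{align}
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_4$ be the four quantities in the definition of $\|g\|_\eta$, and let $a_1',\dots,a_4'$ be those for $\Pi_sg$. The diagonal entries of $A_s$ are at most $\rho$. Splitting $A_s$ into its diagonal and $A_s^\circ$ gives, with $H=H(g)$,
\[
\tr(A_s^\top HA_s)\le\rho^2\tr H+2\rho\|H\|_F\|A_s^\circ\|_F+\|H\|_2\|A_s^\circ\|_F^2 .
\]
Hence, by~\eqref{eq:chain},
\[
a_1'\le\rho a_1,\quad a_2'\le\rho^2a_2+\theta a_1,\quad a_3'\le\rho^2a_3+a_1,\quad a_4'\le\rho^2a_4+2\rho a_3+a_2+a_1 .
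\]
This recursion is triangular, with diagonal entries $\rho$ and $\rho^2$. Iterating it proves~\eqref{eq:decay}. Next, for $s<u$,
\[
T_{s,u}g-\Pi_{s,u}g=\M\Pi_s(T_{s+1,u}g-\Pi_{s+1,u}g)+(\M\Pi_{s,u}g-\Pi_{s,u}g).
\]
Since $\M\Pi_s$ does not increase the supremum norm, induction and~\eqref{eq:M} bound the left side of~\eqref{eq:bias} by $\frac18\sum_{r=s}^u\tr H(\Pi_{r,u}g)$. Now apply~\eqref{eq:decay}. Finally, by~\eqref{eq:ES} and~\eqref{eq:chain},
\[
\var g(X_u)=\sum_{r=1}^u\E\var(T_{r,u}g(X_r)\mid X_{r-1})\le\frac14\sum_{r=1}^u\rho^{2(u-r)}|c(g)|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:moments}
Let $\langle X_t,h\rangle$ have mean $\mu$ and variance $\sigma^2$, and let $\langle Z_t,h\rangle$ have mean $\hat\mu$ and variance $\hat\sigma^2$. Then
\[
|\mu-\hat\mu|\le K\eta\|h\|_\infty,\qquad|\sigma-\hat\sigma|\le K\sqrt\eta\,\|h\|_\infty .
\]
\end{proposition}

\begin{proof}
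Take $\|h\|_\infty=1$, and let $f=\langle\cdot,h\rangle$ and $f_s=T_{s,t}f$. The first bound is~\eqref{eq:bias} with $s=0$ and $u=t$. For the second, put $h_s=\nabla(\Pi_{s,t}f)(p_s)$. Iterating~\eqref{eq:AR} gives
\[
\hat\sigma^2=\sum_{s=1}^t\Omega_s(p_{s-1}),\qquad\text{where }\ \Omega_s=\sum_{i=1}^nh_{i,s}^2\,\omega_{i,s-1}.
\]
We compare both $\sigma$ and $\hat\sigma$ with the $L^2$ norm of the martingale sum
\[
M=\sum_{s=1}^t\langle X_s-P_{s-1}(X_{s-1}),h_s\rangle,\qquad \E M^2=\sum_{s=1}^t\E\,\Omega_s(X_{s-1}).
\]

\emph{Comparison with $\hat\sigma$.} Suppress the time index $s-1$. Differentiation gives $|\partial_j\omega_i|\le A_{ij}$ for all $j$, and $\partial_i^2\omega_i=0$. For $j,k\ne i$ it gives
\[
|\partial_i\partial_j\omega_i|\le2A_{ij},\qquad|\partial_j\partial_k\omega_i|\le\|\partial_j\partial_kP_i\|_\infty+2A_{ij}A_{ik}.
\]
Therefore $H(\Omega_s)\le\|h_s\|_\infty^2(G+2A^\circ+2A^{\circ\top}+2A^{\circ\top}A^\circ)$, and $\|\Omega_s\|_\eta\le K\|h_s\|_\infty^2\le\epsilon_{t-s}$. By~\eqref{eq:bias},
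\begin{equation}\label{eq:Mhat}
(\|M\|_2-\hat\sigma)^2\le|\E M^2-\hat\sigma^2|\le K\eta .
\end{equation}

\emph{Comparison with $\sigma$.} Decompose $f(X_t)-\mu-M$ into martingale differences, and apply~\eqref{eq:ES} conditionally to $f_s-\langle\cdot,h_s\rangle$. This gives
\begin{equation}\label{eq:Mtrue}
(\sigma-\|M\|_2)^2\le\E(f(X_t)-\mu-M)^2\le\frac14\sum_{s=1}^t\E|\nabla f_s(X_s)-h_s|^2 .
\end{equation}
We pass from $\nabla f_s(X_s)$ to $h_s$ through $\E\nabla f_s(X_s)$ and $\nabla f_s(p_s)$. By~\eqref{eq:var} and~\eqref{eq:decay},
\[
\E|\nabla f_s(X_s)-\E\nabla f_s(X_s)|^2\le K\|H(f_s)\|_F^2\le\epsilon_{t-s}\eta .
\]
The function $g=f_s-\Pi_{s,t}f$ has $\|g\|_\infty\le K\eta$ and $\|g\|_*\le\epsilon_{t-s}$, so Lemma~\ref{lem:interp} gives
\[
|\nabla f_s(p_s)-h_s|^2\le\epsilon_{t-s}\eta .
\]
This interpolation is what makes third derivatives unnecessary.

For the remaining difference we use the independent-node coupling of~\cite{BMP,HMP}. Take independent uniform variables $U_{i,s}$ on $[0,1]$, put $W_0=X_0$, and let
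\[
X_{i,s+1}=\ind\{U_{i,s}\le P_{i,s}(X_s)\},\qquad
W_{i,s+1}=\ind\{U_{i,s}\le W_{i,s}S_{i,s}(p_s)+(1-W_{i,s})C_{i,s}(p_s)\}.
\]
Then $W_s$ has independent coordinates and mean $p_s$. The probabilities $e_{i,s}=\PP(X_{i,s}\ne W_{i,s})$ satisfy $e_{s+1}\le A_se_s+r_s$, where, by~\eqref{eq:M} and~\eqref{eq:ES},
\[
r_{i,s}=\max_{g\in\{S_{i,s},C_{i,s}\}}\E|g(W_s)-g(p_s)|
\le\frac12\Bigl(\sum_{j\ne i}(A_s)_{ij}^2\Bigr)^{1/2}+\min\Bigl\{1,\frac18\tr H(P_{i,s})\Bigr\}.
\]
As $\min\{1,y\}^2\le y$, we have $|r_s|\le\frac12\|A_s^\circ\|_F+(\frac18\tr G_s)^{1/2}\le\sqrt\eta$, and so $|e_s|\le K\sqrt\eta$. By multilinearity, $\nabla f_s(p_s)=\E\nabla f_s(W_s)$. Hence
\[
|\E\nabla f_s(X_s)-\nabla f_s(p_s)|^2\le|H(f_s)e_s|^2\le\epsilon_{t-s}\eta .
\]
The right side of~\eqref{eq:Mtrue} is therefore at most $K\eta$. Together with~\eqref{eq:Mhat}, this proves the second bound.
\end{proof}

\section{Regularity of the conditional variance}\label{sec:reg}

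To obtain Theorem~\ref{thm:main} we need the conditional standard deviation of $f(X_t)$ to have bounded fluctuations, however large or small it is. For $w:\{0,1\}^n\to\R$, let $[w]$ be the least $\ell\ge0$ such that
\begin{equation}\label{eq:bracket}
w(x)-\E w(\Xi)\le\ell\,|x-\E\Xi|
\end{equation}
for every vertex $x\in\{0,1\}^n$ and every random vertex $\Xi$. Here $|x-\E\Xi|=|b|$, where $b_j=\PP(\Xi_j\ne x_j)$. This is the transport cost introduced by Marton~\cite{Marton}.

Let $x^k$ be $x$ with its $k$-th coordinate flipped. Taking $\Xi=x^k$ with probability proportional to $(w(x)-w(x^k))_+$ in~\eqref{eq:bracket} shows that
\begin{equation}\label{eq:down}
\sum_{k=1}^n(w(x)-w(x^k))_+^2\le[w]^2 .
\end{equation}

\begin{proposition}\label{prop:reg}
Let $f$ and $w\ge0$ be functions on $\{0,1\}^n$ with $\|f\|_*\le\ell$ and $[w]\le\ell$. For a vertex $x$, let $Y$ have independent Bernoulli coordinates with mean vector $P_s(x)$, and put
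\[
f^-(x)=\E f(Y),\qquad w^-(x)=\bigl(\var f(Y)+\E w(Y)^2\bigr)^{1/2}.
\]
Then $\|f^-\|_*\le\Lambda_s\ell$ and $[w^-]\le\Lambda_s\ell$.
\end{proposition}

The proof uses a hypercube version of Glaeser's inequality $(g')^2\le2g\|g''\|_\infty$ for non-negative functions on the line~\cite{Glaeser}. Write $\hat H(g)=H(g)+\diag c(g)$, and note that $\|\hat H(g)\|_2\le\|g\|_*$.

\begin{lemma}\label{lem:glaeser}
Let $g\ge0$, let $x$ be a vertex and $\Xi$ a random vertex, and put $b_j=\PP(\Xi_j\ne x_j)$. Then
\[
g(x)-\E g(\Xi)\le\bigl(2g(x)\,b^\top\hat H(g)b\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Identify each vertex with the set of coordinates in which it differs from $x$. For any sets $U$, $B$ and $B'$,
\[
|g(U\cup B\cup B')-g(U\cup B)-g(U\cup B')+g(U)|\le\sum_{j\in B}\sum_{k\in B'}H_{jk}(g)+\sum_{j\in B\cap B'}c_j(g).
\]
Indeed, replacing $B'$ by $B'\setminus B$ changes only the third term on the left, and by at most the last sum. For disjoint $B$ and $B'$, the left side telescopes into mixed second differences, one for each pair in $(B\setminus U)\times(B'\setminus U)$.

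Let $B_1,B_2,\dots$ be independent copies of $\Xi$, and put $a_m=\E g(B_1\cup\dots\cup B_m)\ge0$. The inequality above gives $|a_{m+2}-2a_{m+1}+a_m|\le b^\top\hat H(g)b$. The function $a(\lambda)=\sum_ma_me^{-\lambda}\lambda^m/m!$ has $a(0)=g(x)$ and $a'(0)=\E g(\Xi)-g(x)$, and $a''(\lambda)$ is an average of these second differences. Thus
\[
0\le a(\lambda)\le g(x)-\lambda(g(x)-\E g(\Xi))+\tfrac12\lambda^2\,b^\top\hat H(g)b\qquad(\lambda\ge0).
\]
Optimising over $\lambda$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
We suppress $s$. By~\eqref{eq:chain},
\[
\|f^-\|_*\le(\|A\|_1+\|G\|_2)\|c(f)\|_\infty+\|A\|_2^2\|H(f)\|_2\le\vartheta\ell .
\]
Now fix $x$, $\Xi$ and $b$ as in Lemma~\ref{lem:glaeser}, and let $p=P(x)$. With uniform variables $U_i$, independent of each other and of $\Xi$, put
\[
Y_i=\ind\{U_i\le p_i\},\qquad Y_i'=\ind\{U_i\le P_i(\Xi)\},\qquad I_i=|Y_i-Y_i'|,\qquad J=\E[I\mid Y].
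\]
Since $Y$ is independent of $\Xi$,
\[
\E J_i^2=\frac{(\E(p_i-P_i(\Xi))_+)^2}{p_i}+\frac{(\E(P_i(\Xi)-p_i)_+)^2}{1-p_i},
\]
where a term with zero denominator is omitted. For the first term, apply Lemma~\ref{lem:glaeser} to $P_i$ and the random vertex that equals $\Xi$ when $P_i(\Xi)<p_i$ and equals $x$ otherwise. For the second, do the same with $1-P_i$ and the event $P_i(\Xi)>p_i$. The two vectors of disagreement probabilities have sum at most $b$, and $\hat H(P_i)$ has non-negative entries. Hence $\E J_i^2\le2b^\top\hat H(P_i)b$, and
\begin{equation}\label{eq:J}
\E|J|^2\le2(\|G\|_2+\|A\|_1)|b|^2\le2\vartheta|b|^2 .
\end{equation}

Adding a constant to $f$ does not change $w^-$, so assume that $\E f(Y)=0$. Then $\E[f(Y)f(Y')\mid\Xi]$ is a conditional covariance, and the Cauchy--Schwarz inequality gives
\[
\E[f(Y)f(Y')+w(Y)w(Y')\mid\Xi]\le w^-(x)w^-(\Xi).
\]
Therefore
\begin{equation}\label{eq:wminus}
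w^-(x)\bigl(w^-(x)-\E w^-(\Xi)\bigr)\le\E[f(Y)(f(Y)-f(Y'))]+\E[w(Y)(w(Y)-w(Y'))].
\end{equation}
By~\eqref{eq:bracket}, applied conditionally on $Y$, the second term on the right is at most $\ell\,\E[w(Y)|J|]$.

For the first term, write $f(Y)=\sum_kd_k$ with $d_k=(Y_k-p_k)u_k$, as in~\eqref{eq:CO}. Put
\[
R_k=Y_k\,\partial_kf(Y)-Y_k'\,\partial_kf(Y'),\qquad\text{so that}\quad|R_k|\le(\hat H(f)I)_k .
\]
Neither $u_k$ nor $f(Y)-f(Y')-R_k$ depends on $U_k$. So the first term equals $\sum_k\E d_kR_k$, which is at most $\E\sum_k|d_k|(\hat H(f)J)_k\le\ell\,\E[|d||J|]$. Since $\E|d|^2=\E f(Y)^2$, inequality~\eqref{eq:J} bounds the right side of~\eqref{eq:wminus} by
\[
\ell\bigl(\|f(Y)\|_2+\|w(Y)\|_2\bigr)\sqrt{2\vartheta}\,|b|\le2\sqrt\vartheta\,\ell\,w^-(x)|b| .
\]
Dividing by $w^-(x)$ gives $[w^-]\le2\sqrt\vartheta\,\ell$. At a vertex where $w^-(x)=0$, inequality~\eqref{eq:bracket} is trivial.
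\end{proof}

\section{Stein's method with a random variance}\label{sec:stein}

From now on $N$ is a standard normal variable, independent of everything else, with distribution function $\Phi$. We write $\phi_r$ for the density of $rN$. The letter $C$ denotes universal constants. The estimate for a single step is the following non-uniform bound.

\begin{proposition}\label{prop:step}
Let $Y$ have independent Bernoulli coordinates. Let $f$ and $w>0$ be functions on $\{0,1\}^n$ with $\|f\|_*\le\ell$ and $[w]\le\ell\le\min w$. If $V=f(Y)+w(Y)N$ has mean $m$ and variance $\tau^2$, then
\[
\Bigl|\PP(V\le z)-\Phi\Bigl(\frac{z-m}\tau\Bigr)\Bigr|\le\frac{C\ell\,\tau}{\tau^2+(z-m)^2},\qquad z\in\R .
\]
\end{proposition}

It follows from an approximate Stein identity. We use the martingale form of integration by parts, as in~\cite{PT,Dobler}. For the remainder we use the monotonicity argument of Shao and Zhang~\cite{SZ}, which was adapted to the hypercube in~\cite{ERTZ}.

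\begin{lemma}\label{lem:stein}
In the setting of Proposition~\ref{prop:step}, let $m=0$. Let $\varphi$ be absolutely continuous with $\varphi'=\chi_1-\chi_2$, where $\chi_1$ and $\chi_2$ are non-negative, non-decreasing and of polynomial growth. With $\chi=\chi_1+\chi_2$,
\[
|\E[V\varphi(V)-\tau^2\varphi'(V)]|\le10\,\ell\tau\,\|\chi(V)\|_2 .
\]
\end{lemma}

\begin{proof}
Let $p=\E Y$, $v_k=p_k(1-p_k)$ and $H=H(f)$. Let $\Delta_k$ and $u_k=\E[\Delta_kf(Y)\mid Y_{<k}]$ be as in the appendix. Functions on the cube are evaluated at $Y$ unless another argument is shown. We have $\sum_kv_k\|u_k\|_2^2=\var f\le\tau^2$. Put
\[
Q=\sum_kv_ku_k\Delta_kf,\qquad B=\sum_k(Y_k-p_k)|u_k|\Delta_kf .
\]
Then $\E Q=\var f$, so $\E(Q+w^2)=\tau^2$.

\emph{Step 1: variance estimates.} We claim that
\begin{equation}\label{eq:three}
\var Q\le\tfrac14\ell^2\tau^2,\qquad\E B^2\le\tfrac32\ell^2\tau^2,\qquad\var(w^2)\le4\ell^2\tau^2 .
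\end{equation}
Let $Q_{jk}=\E[\Delta_j(u_k\Delta_kf)\mid Y_{<j}]$. If $k\le j$, then $|Q_{jk}|\le H_{jk}|u_k|$. If $k>j$, then $Q_{jk}=\E[\Delta_j(u_k^2)\mid Y_{<j}]$, and $|\Delta_j(u_k^2)|\le H_{jk}(a_0+a_1)$, where $a_i$ is the value of $|u_k|$ with $Y_j$ set to $i$. The Cauchy--Schwarz inequality gives $v_j(a_0+a_1)^2\le(1-p_j)a_0^2+p_ja_1^2$. So in both cases $\sqrt{v_j}\|Q_{jk}\|_2\le H_{jk}\|u_k\|_2$. By~\eqref{eq:CO},
\[
\var Q=\sum_jv_j\Bigl\|\sum_kv_kQ_{jk}\Bigr\|_2^2\le\sum_j\Bigl(\sum_kH_{jk}v_k\|u_k\|_2\Bigr)^2\le\tfrac14\ell^2\tau^2 .
\]
The diagonal terms of $\E B^2$ sum to at most $\ell^2\tau^2$. For $j<k$, by~\eqref{eq:edge}, the cross term equals
\[
v_k\E[(Y_j-p_j)|u_j|\,(\Delta_k\Delta_jf)\,|u_k|\,\Delta_kf].
\]
This is at most $\frac12\ell H_{jk}\sqrt{v_j}\|u_j\|_2\sqrt{v_k}\|u_k\|_2$, so all the cross terms sum to at most $\frac12\ell^2\tau^2$. Finally, by~\eqref{eq:ES}, \eqref{eq:edge} and~\eqref{eq:down},
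\[
\var(w^2)\le\sum_kv_k\E(\Delta_k(w^2))^2=\E\sum_k|Y_k-p_k|\,(w(Y)^2-w(Y^k)^2)_+^2\le4\ell^2\E w^2 .
\]

\emph{Step 2: an inequality along each edge.} For a function $\psi$ on $\R$, let $\bar\psi(a,r)=\E\psi(a+rN)$. Let $\nu(a,r)=\|\chi(a+rN)\|_2$. We regard these as functions on the cube by setting $(a,r)=(f(y),w(y))$. With $g_k(y)=(w(y)-w(y^k))_+\nu(y)$, we claim that at every vertex $y$,
\begin{equation}\label{eq:edgeineq}
|\Delta_k\bar\varphi-\overline{\varphi'}\,\Delta_kf|\le\Delta_kf\,\Delta_k\bar\chi+6\bigl(g_k(y)+g_k(y^k)\bigr).
\end{equation}
If $w(y)=w(y^k)$, this follows by averaging the inequality
\[
|\varphi(b)-\varphi(a)-(b-a)\varphi'(x)|\le(b-a)(\chi(b)-\chi(a)),\qquad x\in\{a,b\}.
\]
Otherwise, let $r_-<r_+$ be the values of $w$ at $y$ and $y^k$, and let $a$ be the value of $f$ at the vertex where $w=r_+$. For $r\le r_+$ we have $\chi(a+rN)\le\chi(a+r_+|N|)$, so $\nu(a,r)\le\sqrt2\,\nu(a,r_+)$. Also $|\varphi'|\le\chi$, and
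\[
\partial_r\bar\varphi(a,r)=\E[N\varphi'(a+rN)],\qquad\partial_r\bar\psi(a,r)=r^{-1}\E[(N^2-1)\psi(a+rN)].
\]
Hence, for $r_-\le r\le r_+$, we have $|\partial_r\bar\varphi|\le\sqrt2\,\nu(a,r_+)$, while $|\partial_r\overline{\varphi'}|$ and $|\partial_r\bar\chi|$ are at most $2\nu(a,r_+)/r_-$. Recall that $|\Delta_kf|\le\ell\le r_-$. Lowering $r_+$ to $r_-$ therefore changes the three terms $\Delta_k\bar\varphi$, $\overline{\varphi'}\Delta_kf$ and $\Delta_kf\Delta_k\bar\chi$ by at most $(\sqrt2+4)(r_+-r_-)\nu(a,r_+)$ in total. This proves~\eqref{eq:edgeineq}.

\emph{Step 3: summation.} By~\eqref{eq:CO}, \eqref{eq:edge} and Gaussian integration by parts,
\[
\E V\varphi(V)=\sum_kv_k\E[u_k\Delta_k\bar\varphi]+\E[w^2\varphi'(V)].
\]
Multiply~\eqref{eq:edgeineq} by $v_k|u_k|$, take expectations and sum. Since $u_k$ and $\Delta_kf$ do not depend on $Y_k$, the identities~\eqref{eq:edge} give
\[
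|\E[V\varphi(V)-(Q+w^2)\varphi'(V)]|\le\E[B\chi(V)]+6\,\E\sum_k|Y_k-p_k||u_k|g_k .
\]
By~\eqref{eq:down}, the last sum is at most $\ell\nu\,(\sum_k(Y_k-p_k)^2u_k^2)^{1/2}$, which has expectation at most $\ell\tau\|\chi(V)\|_2$. Now use~\eqref{eq:three} to bound $\E[B\chi(V)]$ and to replace $Q+w^2$ by $\tau^2$. The resulting constant is $\sqrt{3/2}+6+\frac12+2<10$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We may take $m=0$ and $\tau=1$, so that $\ell\le1$. Since $V$ has a density and $f$ may be replaced by $-f$, we may also take $z\ge0$. Lemma~\ref{lem:stein} with $\varphi(x)=x_+^3$ gives $\E V_+^4\le3+30(\E V_+^4)^{1/2}$, and so $\E V_+^4\le C$.

Now let $\varphi(x)=\sqrt{2\pi}\,e^{x^2/2}\Phi(x\wedge z)(1-\Phi(x\vee z))$, which solves the Stein equation
\[
\varphi'(x)-x\varphi(x)=\ind\{x\le z\}-\Phi(z).
\]
The function $x\varphi(x)$ is increasing~\cite[Lemma~2.3]{CGS}, with limits $\Phi(z)-1$ and $\Phi(z)$. So Lemma~\ref{lem:stein} applies with $\chi_1(x)=x\varphi(x)+1-\Phi(z)$ and $\chi_2(x)=\ind\{x>z\}$. Here $\chi\le2$ and $\chi(z/2)\le(1-\Phi(z))(1+2ze^{z^2/8})$. Therefore
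\[
|\PP(V\le z)-\Phi(z)|\le10\ell\bigl(\chi(z/2)+2\PP(V>z/2)^{1/2}\bigr)\le\frac{C\ell}{1+z^2}.\qedhere
\]
\end{proof}

We now prove Theorem~\ref{thm:main}. We may assume that $\sigma>0$. Since $\|\cdot\|_q\le\|\cdot\|_1^{1/q}\|\cdot\|_\infty^{1-1/q}$, it suffices to treat $q=1$ and $q=\infty$. Put
\[
F=f(X_t),\qquad f_s=T_{s,t}f,\qquad\ell_s=\Lambda_s\cdots\Lambda_{t-1}\|f\|_*,\qquad\delta=C_0\sum_{s=1}^t\ell_s=C_0L_t\|f\|_* ,
\]
where the universal constant $C_0\ge1$ will be chosen below. By Proposition~\ref{prop:reg}, $\|f_s\|_*\le\ell_s$.

To a time $0\le s\le t$, a function $w$ on the cube and a number $\lambda\ge1$, associate the variable $V=f_s(X_s)+w(X_s)N$, which has mean $\mu$. Call the triple $(s,w,\lambda)$ \emph{admissible} if
\[
\min w\ge\lambda\delta,\qquad[w]\le\lambda\ell_s,\qquad\var V\ge\sigma^2 .
\]
Admissible triples have three properties.
\begin{itemize}
\item[(a)] The triple $(t,\delta,1)$ is admissible, and its variable is $F+\delta N$.
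\item[(b)] If $(s,w,\lambda)$ is admissible, then so is $(s,aw,a\lambda)$ for every $a\ge1$.
\item[(c)] If $(s,w,\lambda)$ is admissible and $s\ge1$, then so is $(s-1,w^-,\lambda)$, where $w^-$ is formed from $f_s$, $w$ and $P_{s-1}$ as in Proposition~\ref{prop:reg}. Its variable $V^-$ has the same variance as $V$.
\end{itemize}
In (c), the conditional law of $V^-$ given $X_{s-1}$ is normal, with the conditional mean and variance of $V$. Proposition~\ref{prop:step}, applied conditionally with $\ell=\lambda\ell_s$, gives
\begin{equation}\label{eq:onestep}
|\PP(V\le z)-\PP(V^-\le z)|\le C\lambda\ell_s\,\E\,\frac{w^-(X_{s-1})}{w^-(X_{s-1})^2+(z-f_{s-1}(X_{s-1}))^2}.
\end{equation}
Because $X_0$ is deterministic, $s$ applications of (c) lead to a variable with law $\Nor(\mu,\var V)$.

\subsection{The Wasserstein bound}

The integral over $z$ of the right side of~\eqref{eq:onestep} is $C\pi\lambda\ell_s$. Starting from (a) and summing over the steps, we obtain
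\[
\|\law(F+\delta N)-\Nor(\mu,\sigma^2+\delta^2)\|_1\le C\delta .
\]
Removing $\delta N$ from both variables changes the distance by at most $2\delta$. This proves Theorem~\ref{thm:main} for $q=1$.

\subsection{The Kolmogorov bound}

We bound the error in terms of a density, and the density in terms of the error, in the spirit of Bolthausen~\cite{Bolthausen}. Property (b) allows this argument to close even though the variances are random.

Let $D$ be the supremum, over all admissible triples and all points of $\R$, of the density of $V$. Then $D\le1/\delta<\infty$. For $r>0$ and $y\in\R$,
\[
\frac r{r^2+y^2}\le C\int_1^\infty\phi_{ar}(y)\,\frac{\mathrm da}{a^2},
\]
as one sees by restricting the integral to $a\ge\max\{1,|y|/r\}$. The expectation in~\eqref{eq:onestep} is thus at most $C$ times an average of the densities at $z$ associated with the triples $(s-1,aw^-,a\lambda)$. By (b) and (c), it is at most $CD$. Summing over the steps, we find a universal constant $C_1\ge1$, independent of $C_0$, such that every admissible triple satisfies
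\begin{equation}\label{eq:errD}
\|\law(V)-\Nor(\mu,\var V)\|_\infty\le\frac{C_1}{C_0}\,\lambda\delta D .
\end{equation}

Conversely, $\phi_r(y+u)+\phi_r(y-u)\ge2e^{-1/2}\phi_r(y)\ge\phi_r(y)$ for $0\le u\le r$. Integrate this over $0\le u\le\lambda\delta$, with $r=w(X_s)$ and $y=z-f_s(X_s)$, and take expectations. By~\eqref{eq:errD}, the density of $V$ at $z$ is at most
\[
\frac{\PP(|V-z|\le\lambda\delta)}{\lambda\delta}\le\frac1\sigma+\frac{2C_1}{C_0}D .
\]
Choose $C_0=4C_1$. Then $D\le1/\sigma+D/2$, and so $D\le2/\sigma$. By (a) and~\eqref{eq:errD},
\[
\|\law(F+\delta N)-\Nor(\mu,\sigma^2+\delta^2)\|_\infty\le\delta/\sigma .
\]

It remains to remove $\delta N$. Since $\E\phi_\delta(z-F)\le D$, every interval of length $2\delta$ contains $F$ with probability at most $C\delta/\sigma$. Conditioning on $N$ gives
\[
|\PP(F\le z)-\PP(F+\delta N\le z)|\le\PP(|F-z|\le\delta|N|)\le\frac{C\delta}\sigma\,\E(1+|N|).
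\]
The same bound holds with an $\Nor(\mu,\sigma^2)$ variable in place of $F$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{The lower bound and the autoregressive approximation}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
The upper bound is Theorem~\ref{thm:main}. When $\sigma\ge1$, the interval $[\mu-\sigma,\mu+\sigma]$ contains at least $\sigma/2$ intervals $[k,k+1)$ with $k$ an integer. On each of them the distribution function of the count is constant, while the normal distribution function has slope at least $\phi_1(1)/\sigma$. The two therefore differ by at least $\phi_1(1)/(4\sigma)$ on a set of measure at least $\sigma/4$, which gives the lower bound. For the last assertion, sufficiency follows from the case $q=\infty$. Necessity holds because, by Chebyshev's inequality, integer-valued variables with bounded variance have atoms of mass bounded away from zero.
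\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AR}]
Under~\eqref{eq:hyp}, $L_t$ is bounded in terms of $\rho$, $\theta$ and $t$. Theorem~\ref{thm:main}, Proposition~\ref{prop:moments} and Lemma~\ref{lem:normal} give
\[
\|\law\langle X_t,h\rangle-\law\langle Z_t,h\rangle\|_q\le K\eta\|h\|_\infty\hat\sigma^{1/q-1}.
\]
Centring both variables at $\langle p_t,h\rangle$ and dividing by $\sqrt n$ multiplies the left side by $n^{-1/(2q)}$. As $\hat\sigma^2=n\var\langle\xi_t,h\rangle$, the theorem follows.
\end{proof}

\section{Long-term behaviour}\label{sec:long}

When $\rho<1$, most of the variance is created in the last few steps. We apply Theorem~\ref{thm:main} to those steps, and let the normal variable that they produce smooth all the earlier ones.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
We use $K$ and $\epsilon_m$ as in \S\ref{sec:det}, now allowing them to depend on $\varepsilon$. Let $f=\langle\cdot,h\rangle$, $F=f(X_t)$ and $f_s=T_{s,t}f$, and let $\mu$, $\sigma$ and $\hat\sigma$ be as in Proposition~\ref{prop:moments}. By~\eqref{eq:decay} and~\eqref{eq:chain}, $\|f_s\|_*\le\epsilon_{t-s}$ and $|c(f_s)|\le\rho^{t-s}\sqrt n$. Put
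\[
\Sigma_s=\var(f_{s+1}(X_{s+1})\mid X_s),\qquad\tau_s^2=\sum_{r=s}^{t-1}\E\Sigma_r,
\]
so that $\tau_0=\sigma$. We claim that
\begin{equation}\label{eq:Sigma}
\Sigma_s\le\epsilon_{t-s}\,n,\qquad\|\Sigma_s-\E\Sigma_s\|_2\le\epsilon_{t-s}\sqrt n .
\end{equation}
The first bound follows from~\eqref{eq:ES}. For the second, let $g=f_{s+1}$ and $\mathcal V(p)=\var g(Y)$, where $Y$ has independent Bernoulli coordinates with mean vector $p$. Let $Y^{(j)}$ be $Y$ with $Y_j$ replaced by $p_j$. Then $\mathcal V(p)=p_j(1-p_j)\E(\partial_jg(Y))^2+\var g(Y^{(j)})$, so
\[
\partial_j\mathcal V(p)=(1-2p_j)\E(\partial_jg(Y))^2+2\cov(g(Y^{(j)}),\partial_jg(Y)).
\]
By~\eqref{eq:ES}, $c_j(\mathcal V)\le c_j(g)^2+\frac12(H(g)c(g))_j$, and so $|c(\mathcal V)|\le\|g\|_*|c(g)|$. Since $\Sigma_s=\Pi_s\mathcal V(X_s)$, the second bound follows from~\eqref{eq:chain} and~\eqref{eq:var}.

Suppose that $\sigma^2\ge\varepsilon n$. By~\eqref{eq:Sigma}, there is an integer $m$, depending only on $\rho$, $\theta$ and $\varepsilon$, such that $\tau_s^2\ge\varepsilon n/2$ and $\|f_s\|_*\le\sqrt{\varepsilon/2}\le\tau_s$ for all $s\le t-m$. We show that
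\begin{equation}\label{eq:longgoal}
\|\law(F)-\Nor(\mu,\sigma^2)\|_q\le Kn^{(1/q-1)/2},
\end{equation}
which is the first assertion after rescaling. If $t\le m$, this follows from Theorem~\ref{thm:main}. Otherwise, put $u=t-m$ and $V_s=f_s(X_s)+\tau_sN$.

Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:normal} to the last $m$ steps, conditionally on $X_u$, and average. Since $\var(F\mid X_u)=\sum_{r=u}^{t-1}\E[\Sigma_r\mid X_u]$, we obtain from~\eqref{eq:Sigma} that
\[
\|\law(F)-\law(V_u)\|_q\le2\Bigl(K+\frac{\E|\var(F\mid X_u)-\tau_u^2|}{\tau_u}\Bigr)\tau_u^{1/q-1}\le Kn^{(1/q-1)/2}.
\]
For $1\le s\le u$, apply Proposition~\ref{prop:step} with the constant function $w=\tau_s$, and then Lemma~\ref{lem:normal}, both conditionally on $X_{s-1}$. This gives
\[
\|\law(V_s)-\law(V_{s-1})\|_q\le C\Bigl(\|f_s\|_*+\frac{\E|\Sigma_{s-1}-\E\Sigma_{s-1}|}{\tau_{s-1}}\Bigr)\tau_{s-1}^{1/q-1}\le\epsilon_{t-s}\,n^{(1/q-1)/2}.
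\]
As $V_0$ has law $\Nor(\mu,\sigma^2)$, summing proves~\eqref{eq:longgoal}.

Now suppose that $\hat\sigma^2\ge\varepsilon n$. If $\sigma\ge\hat\sigma/2$, then~\eqref{eq:longgoal} applies with $\varepsilon/4$ in place of $\varepsilon$. Since $\sigma^2\le Kn$, the hypothesis of Lemma~\ref{lem:normal} then holds with $a=K$. If $\sigma<\hat\sigma/2$, that hypothesis holds trivially with $a=2\sigma\le2|\sigma-\hat\sigma|$. In both cases the second assertion follows from Lemma~\ref{lem:normal} and Proposition~\ref{prop:moments}, whose constant does not depend on $t$.
\end{proof}

If the rule does not depend on time and $\rho<1$, then $|c(T_{0,t}g)|\le\rho^t|c(g)|$, so $X_t$ converges to a unique stationary law. Likewise $p_t$ converges to the unique fixed point of $P$, and $Z_t$ converges in law. Letting $t\to\infty$ shows that Theorem~\ref{thm:long} also holds at equilibrium, provided that the relevant limiting variance exceeds $\varepsilon$.

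Two questions are left open. We do not know whether $L_t$ in Theorem~\ref{thm:main} can be replaced by a constant throughout the range $\rho<1$. Nor does Theorem~\ref{thm:long} treat an equilibrium that is only locally stable, the case considered in~\cite[Corollary~3]{HMP} for times of order $\log n$.

\section{Applications}\label{sec:examples}

\begin{example}[Epidemics and metapopulations on networks]\label{ex:network}
Let $R$ be a non-negative matrix with zero diagonal and $\|R\|_1,\|R\|_2\le r$. Suppose that, for every $i$ and $s$, both $g=S_{i,s}$ and $g=C_{i,s}$ satisfy
\[
\|\partial_jg\|_\infty\le R_{ij},\qquad\|\partial_j\partial_kg\|_\infty\le R_{ij}R_{ik}.
\]
This holds for the spreading processes of~\cite[\S5]{HMP}, in which $C_i(x)=1-\prod_j(1-R_{ij}x_j)$. After $R$ is multiplied by a constant, it also holds for $\mathcal C^2$ functions of a connectivity measure $(Rx)_i$, as in Hanski's model~\cite{Hanski}. We have
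\[
A_s\le I+R,\qquad G_s\le R^\top R+2R+2R^\top,\qquad\eta_s\le(2+(r+4)^2)\|R\|_F^2 .
\]
So Theorem~\ref{thm:main} holds with a constant depending only on $r$ and $t$, however sparse the network. If the entries of $R$ are at most $r/d$, where $1\le d\le n$, then $\|R\|_F^2\le r^2n/d$, and Theorem~\ref{thm:AR} gives
\[
\|\law\langle\zeta_t,h\rangle-\law\langle\xi_t,h\rangle\|_1\le K\|h\|_\infty\frac{\sqrt n}d .
\]
This tends to zero when $d\gg\sqrt n$. For networks of degree $d$, the bound of~\cite{HMP} is in general of order $n^{3/2}d^{-2}\sqrt{\log n}$, which requires $d\gg n^{3/4}$.

The order $\sqrt n/d$ is attained. For $1\le d<n$, take $P_{i,0}=\frac12$ and $P_{i,1}(x)=(d^{-1}\sum_{j=1}^dx_{i+j})^2$, with indices modulo $n$. Then~\eqref{eq:hyp} holds with $\rho=\theta=2$, and $\eta$ is of order $n/d$. Also $\E X_{i,2}=\frac14+\frac1{4d}$, while $p_{i,2}=\frac14$. Hence
\[
\|\law\langle\zeta_2,\ind\rangle-\law\langle\xi_2,\ind\rangle\|_1\ge\E\langle\zeta_2,\ind\rangle=\frac{\sqrt n}{4d}.
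\]
Below the threshold the count remains asymptotically normal, but the deterministic recursion no longer gives its centre.
\end{example}

\begin{example}[Probabilistic cellular automata]
Suppose that each local rule reads at most $d$ nodes, and that each node is read by at most $d$ rules. For the multilinear extension, $\|A_s\|_1,\|A_s\|_2\le d$ and $\|G_s\|_2\le2d^2$. Theorem~\ref{thm:main} therefore applies with a constant depending only on $d$ and $t$. This includes the Domany--Kinzel automaton, which is used in~\cite{HMP} to illustrate the failure of the deterministic approximation. At a fixed time, and with variance of order $n$, the rate $n^{-1/2}$ also follows from the theory of local dependence~\cite{CS}. Theorem~\ref{thm:main} needs no such variance condition. It also covers any convex combination of a local rule and a mean-field rule, for which there is no local dependence.
\end{example}

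\begin{example}[Dynamic random graphs]
Let the nodes be the edges of the complete graph on $v$ vertices. As in~\cite[\S5]{HMP}, a present edge is deleted with a fixed probability, and an absent edge $ij$ is added with probability $g((\deg i+\deg j)/(2v))$, where $g\in\mathcal C^2$. This is Example~\ref{ex:network} with $d$ of order $v$, so it lies exactly at the threshold $d\asymp\sqrt n$. The number $f$ of triangles has $\|c(f)\|_\infty\le v$ and $\|H(f)\|_2\le2v$. By Theorem~\ref{thm:main}, its Kolmogorov distance from the normal law with the same mean and variance is $O(v/\sigma)$. This is $O(1/v)$ when $\sigma$ has order $v^2$.
\end{example}

\begin{example}[Failure of normality]
Neither $A_s$ nor $G_s$ can be omitted from the definition of $L_t$. Let $P_{i,0}=\frac12$. If $P_{i,1}(x)=x_1$, then $G_1=0$, but the number of occupied nodes at time $2$ is $0$ or $n$ with equal probability. If instead $P_{i,1}(x)=|n^{-1}\sum_jx_j-\frac12|$ on the vertices, then the multilinear extension has $\|A_1\|_1,\|A_1\|_2\le1$, but $n^{-1/2}\sum_iX_{i,2}$ converges in law to $|N|/2$.
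\end{example}

\appendix
\section{Calculus on the hypercube}

Let $Y$ have independent Bernoulli coordinates with mean vector $p$. Write $v_k=p_k(1-p_k)$ and $Y_{<k}=(Y_1,\dots,Y_{k-1})$. For a function $g$ on $\{0,1\}^n$, let $\Delta_kg$ be its value with the $k$-th coordinate set to $1$, minus its value with that coordinate set to $0$. For multilinear $g$ this is $\partial_kg$.

If $g\in\mathcal C^2([0,1]^n)$, then $\M g(p)=\E g(Y)$, and
\begin{equation}\label{eq:M}
c(\M g)\le c(g),\qquad H(\M g)\le H(g),\qquad\|\M g-g\|_\infty\le\tfrac18\tr H(g).
\end{equation}
The first two bounds hold because differences are averages of derivatives. The third is Lindeberg's argument, as in~\cite{HMP}: replace the coordinates of $p$ by those of $Y$ one at a time, and bound each error of linear interpolation.

Averaging over $Y_k$ gives
\begin{equation}\label{eq:edge}
\E[(Y_k-p_k)g(Y)]=v_k\E\Delta_kg(Y),\qquad\E[|Y_k-p_k|g(Y)]=v_k\E[g(Y)+g(Y^k)].
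\end{equation}
Revealing the coordinates in order gives the martingale expansion
\begin{equation}\label{eq:CO}
g(Y)-\E g(Y)=\sum_k(Y_k-p_k)u_k,\qquad\var g(Y)=\sum_kv_k\E u_k^2,
\end{equation}
where $u_k=\E[\Delta_kg(Y)\mid Y_{<k}]$. It yields the Efron--Stein inequality and a covariance bound:
\begin{equation}\label{eq:ES}
\var g(Y)\le\sum_kv_k\E(\Delta_kg(Y))^2,\qquad|\cov(g_1(Y),g_2(Y))|\le\tfrac14\langle c(g_1),c(g_2)\rangle .
\end{equation}
The next lemma is an inequality of Landau--Kolmogorov type that holds up to the boundary.

\begin{lemma}\label{lem:interp}
For $g\in\mathcal C^2([0,1]^n)$ and $x\in[0,1]^n$, we have $|\nabla g(x)|^2\le11\|g\|_*\|g\|_\infty$.
\end{lemma}

\begin{proof}
Assume that $\ell=\|g\|_*>0$, and put $e=\nabla g(x)/(2\ell)$. Since $|e_j|\le\frac12$, we can write $e=e^++e^-$, with disjoint supports, so that $x+e^+$ and $x-e^-$ lie in $[0,1]^n$. By Taylor's theorem,
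\[
2\|g\|_\infty\ge|g(x\pm e^\pm)-g(x)|\ge2\ell|e^\pm|^2-\tfrac12\ell|e^\pm|^2 .
\]
Adding the two inequalities gives $|\nabla g(x)|^2=4\ell^2|e|^2\le\frac{32}3\ell\|g\|_\infty$.
\end{proof}

We also need to change the parameters of an approximating normal law.

\begin{lemma}\label{lem:normal}
Suppose that $\|\law(F)-\Nor(\mu,\sigma^2)\|_q\le a\sigma^{1/q-1}$ for $q=1$ and $q=\infty$. Then, for all $\hat\mu\in\R$, $\hat\sigma\ge0$ and $1\le q\le\infty$,
\[
\|\law(F)-\Nor(\hat\mu,\hat\sigma^2)\|_q\le2(a+|\mu-\hat\mu|+|\sigma-\hat\sigma|)\,\hat\sigma^{1/q-1}.
\]
\end{lemma}

\begin{proof}
For $q=1$, couple $\mu+\sigma N$ with $\hat\mu+\hat\sigma N$. For $q=\infty$, the bound is trivial unless $\sigma\ge\hat\sigma/2>0$. In that case the Kolmogorov distance between the two normal laws is at most $|\mu-\hat\mu|/\hat\sigma+\frac12|\log(\sigma/\hat\sigma)|$, and the last term is at most $|\sigma-\hat\sigma|/\hat\sigma$. The other values of $q$ follow by interpolation.
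\end{proof}

\end{document}
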